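\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{es}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\an}{\mathrm{an}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}

\title[Splitting regions of finite morphisms]{Splitting Regions of Finite Morphisms: One Skeleton and Finitely Many Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\phi:V'\to V$ be a finite morphism of projective varieties over a complete, algebraically closed non-Archimedean field. For $x\in V^{\an}$, let $\Sigma(x)$ be the set of polyradii of the polydiscs around $x$ over which $\phi$ splits. For $V$ normal, Welliaveetil showed that the size of $\Sigma(x)$ factors through a retraction onto a skeleton, which depends on how size is measured. We show that one skeleton controls the whole set $\Sigma(x)$, for every finite morphism, and that in his setting the splitting radius is continuous. Our main theorem describes $\Sigma(x)$ when $V$ has good reduction and $V'$ is normal: it is cut out by finitely many inequalities $|a_j(x)|\,r^{\alpha_j}\le 1$, where the $a_j$ are regular functions away from the branch divisor. This holds in every dimension and characteristic, however wild the ramification, and neither hypothesis can be dropped. The analogous statement for a single sheet is true in characteristic $p$ and false in characteristic zero.
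\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Near a general rational point, a finite morphism of varieties over a non-Archimedean field is a trivial covering. This paper is about how far the triviality extends and how the answer varies with the point. We fix the setting and compute two examples before giving the general statements.

Let $k$ be an algebraically closed field, complete for a non-trivial non-Archimedean real valuation. Let $\phi:V'\to V$ be a finite morphism of projective $k$-varieties, with $V\subset\PP^N_k$. Varieties are reduced but may be reducible. The space $V^{\an}$ is covered by the $N+1$ \emph{standard charts} $\{|T_j|\le|T_i| \text{ for all } j\}$. Let $X$ be one of them, with affine coordinates $t_1,\dots,t_N$. Given $x\in X$ and a complete algebraically closed extension $L$ of $\mathcal H(x)$, let $x_L$ be the corresponding $L$-point. For $r\in(0,1]^N$ put
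\[
B(x,r)=\{v\in V_L^{\an} : |t_j(v)-t_j(x_L)|<r_j \text{ for all } j\}.
\]
We say that $\phi$ \emph{splits} over an open set $B$ if each connected component of $\phi^{-1}(B)$ maps homeomorphically onto a connected component of $B$. When $V$ is irreducible, all components of $B$ then carry the generic number of sheets, so this means that $\phi^{-1}(B)$ is a disjoint union of copies of $B$. The \emph{splitting region} of $x$ in the chart $X$ is
\[
\Sigma(x)=\{r\in(0,1]^N : \phi \text{ splits over } B(x,r)\}.
\]

\begin{es}
Let $k$ have characteristic $p$ and let $c\in k$ with $|c|>1$. Consider the cover $w^p-w=ct^{p+1}$ of the projective line. Substitute $t=x+h$. After a translation of $w$, the right hand side becomes $f=(cx^p+(cx)^{1/p})h+ch^{p+1}$. From the solution $-\sum_i f^{p^i}$ one reads off
\[
\Sigma(x)=\{r\le 1 : |c^px^{p^2}+cx|\,r^p\le1,\ \ |c|\,r^{p+1}\le 1\}.
\]
The polynomial $c^px^{p^2}+cx$ cannot be seen from the branch locus, which is the point $\infty$. For the cover $w^p-w=ct_1t_2$ of the plane one finds in the same way
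\[
\Sigma(x)=\{r\in(0,1]^2 : |cx_2|\,r_1\le1,\ \ |cx_1|\,r_2\le 1,\ \ |c|\,r_1r_2\le1\}.
\]
Here there is in general no largest polydisc over which the cover splits.
\end{es}

To obtain a number from $\Sigma(x)$, choose a \emph{gauge}: a continuous non-decreasing function $g:(0,1]^N\to\RR_{>0}$ which is piecewise linear in logarithmic coordinates. Put $M_g(x)=\sup_{r\in\Sigma(x)}g(r)$, with $M_g(x)=0$ if $\Sigma(x)$ is empty. The gauge $\min_j r_j$ gives the \emph{splitting radius} $\rho(x)$.

Suppose that $V$ is normal, $V'$ is irreducible and $\phi$ is surjective. Welliaveetil \cite[Theorem 1.7]{W} proved that for each gauge $g$ there is a deformation retraction of $V^{\an}$ onto a finite simplicial complex $\Upsilon_g$ through which $M_g$ factors, with $\log M_g$ piecewise linear on $\Upsilon_g$. (His gauges take the polyradii in all charts at once; we treat the charts separately.) Our first result removes the hypotheses on $\phi$ and the dependence on $g$, and adds continuity.

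\begin{thm}\label{A}
Let $\phi:V'\to V$ be any finite morphism of projective $k$-varieties. The sets $\Sigma(x)$ do not depend on $L$. There are a generalised real interval $I$ and a deformation retraction $\psi:I\times V^{\an}\to V^{\an}$ onto a finite simplicial complex $\Upsilon$ such that the following hold on every standard chart $X$.
\begin{enumerate}
\item For all $u\in I$, we have $\psi(u,x)\in X$ if and only if $x\in X$, and then $\Sigma(\psi(u,x))=\Sigma(x)$.
\item The set $\{(\gamma,\log r):\gamma\in\Upsilon\cap X,\ r\in\Sigma(\gamma)\}$ is semilinear with closed fibres. Hence for every gauge $g$ the function $\log M_g$ is piecewise linear on $\Upsilon\cap X$, and the supremum defining $M_g(x)$ is attained if $\Sigma(x)\neq\emptyset$.
\item Suppose that $V$ is normal, $V'$ is irreducible and $\phi$ is surjective. If $g(r)\to0$ as $\min_j r_j\to0$, then $M_g$ is continuous on $X$.
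\end{enumerate}
\end{thm}

Theorem \ref{A} says little about the shape of $\Sigma(x)$. Our main theorem says that, over a base with good reduction, it always has the shape found in the examples.

Let $\mathcal V$ be a smooth projective $k^\circ$-scheme with irreducible generic fibre $V$ of dimension $n$. Let $V'$ be normal and irreducible and let $\phi$ be surjective. The points with fewer geometric preimages than the separable degree of $\phi$ form the \emph{branch divisor} $D$. A \emph{smooth chart} is an affine open $\mathcal X\subset\mathcal V$ with \'etale coordinates $t_1,\dots,t_n$ over $k^\circ$, such that $D\cap\mathcal X_k$ is the zero set of one function $\Delta$. Such charts cover $\mathcal V$ (Section \ref{proofB}). Let $X\subset V^{\an}$ be the set of points reducing into $\mathcal X$. For $x\in X$ and $r\in(0,1]^n$, let $B(x,r)$ be the polydisc $\{|t_j-t_j(x_L)|<r_j\}$ in the residue class of $x_L$, and define $\Sigma(x)$ as before. For the standard charts of $\PP^n$ these are the earlier definitions. They also agree for equal radii whenever $\mathcal V$ is the closure of $V$ in $\PP^N_{k^\circ}$.

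\begin{thm}\label{B}
In this situation, for each smooth chart there are finitely many functions $a_j\in\mathcal O(\mathcal X_k\smallsetminus D)$ and non-zero $\alpha_j\in\NN^n$ such that
\[
\Sigma(x)=\{r\in(0,1]^n : |a_j(x)|\,r^{\alpha_j}\le1 \text{ for all } j\}
\]
for every $x\in X\smallsetminus D^{\an}$. For $x\in X\cap D^{\an}$ the set $\Sigma(x)$ is empty.
\end{thm}

\begin{rem}
Thus $\log\Sigma(x)$ is a convex polyhedron whose facet normals lie in a fixed finite set of integer vectors, and
\[
\rho(x)=\min\Bigl(1,\ \min_j|a_j(x)|^{-1/|\alpha_j|}\Bigr).
\]
For a finite endomorphism of $\PP^n$, the inequalities read $|P_j(x)|\,r^{\alpha_j}\le|\Delta(x)|^e$ with polynomials $P_j$. Section \ref{limits} shows that the formula fails without good reduction, and also without the normality of $V'$.
\end{rem}

Splitting means that the Taylor series of all the sheets converge, so Theorem \ref{B} replaces the limit in the Cauchy--Hadamard formula by a finite expression. One may ask for the same for each sheet separately. The answer depends on the characteristic.

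\begin{thm}\label{C}
Let $R$ be an $\mathbb F_p$-algebra, $C$ an \'etale $R[h_1,\dots,h_n]$-algebra and $\tau:C\to R[[h]]$ an $R[h]$-algebra homomorphism. There are finitely many $a_j\in R$ and non-zero $\alpha_j\in\NN^n$ with the following property. For every homomorphism $s$ from $R$ to a non-Archimedean real valued field and every $r\in\RR_{>0}^n$, the series $s(\tau f)$, $f\in C$, all converge on the open polydisc of polyradius $r$ if and only if $|s(a_j)|\,r^{\alpha_j}\le1$ for all $j$.

The same statement for $\mathbb Q$-algebras is false, already for $n=1$.
\end{thm}

On curves, much is known beyond \cite{W}. In characteristic zero the splitting radius is the radius of convergence of a connection, whose continuity and finiteness are due to Baldassarri \cite{Bal} and Poineau--Pulita \cite{PP}. Temkin \cite{Tem} showed in every characteristic that a skeleton controls all the multiplicity loci, and \cite{W2} extends this to families. Explicit formulas for covers of the line of degree $p$ appear in \cite{LM} and \cite{Oss}. In higher dimension, Baldassarri--Di Vizio \cite{BDV} prove upper semicontinuity of the radius of convergence, and Kedlaya--Xiao \cite{KX} prove polyhedrality on the monomial points of a polyannulus. We know of no earlier formula by regular functions for general covers in higher dimension.

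Parts (1) and (2) of Theorem \ref{A} rest, as does \cite{W}, on the work of Hrushovski and Loeser \cite{HL}. Part (3) uses the reduced fibre theorem in the manner of Abbes and Saito \cite{AS,Sai}. The new arguments are in Sections \ref{frob} and \ref{fam}. In Section \ref{frob} we generate Taylor coefficients by Frobenius-linear operators, as in Christol's theorem \cite{Chr,DL}. We then prove a Frobenius-linear analogue of the ultrametric finiteness theorem for the joint spectral radius (see Breuillard \cite{Bre}), borrowing from that theory the use of an extremal norm. Section \ref{fam} carries the result to mixed characteristic by Scholze's tilting \cite{Sch}. Theorems \ref{A} and \ref{B} are proved in Section \ref{main}. The counterexample in Theorem \ref{C}, given in Section \ref{limits}, adapts Keel's obstruction to semiampleness \cite[\S3]{Keel}.

\medskip
\noindent\emph{Notation}: Valuations are written multiplicatively. The letter $L$ always denotes a complete, algebraically closed, non-trivially valued field, with valuation ring $L^\circ$. Inequalities between polyradii, strict or not, are meant in every coordinate, and $\one=(1,\dots,1)$. We write $|\alpha|$ for the sum of the entries of a multi-index, and $A_k$ for $A\otimes_{k^\circ}k$.

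\section{Preliminaries}

\subsection{Pointed \'etale algebras}
A \emph{point} of a ring $R$ is a homomorphism $s:R\to L$, written $a\mapsto a(s)$. It is \emph{integral} if $s(R)\subset L^\circ$. When we work over $k^\circ$, the field $L$ is a valued extension of $k$ and points are $k^\circ$-linear.

A \emph{pointed \'etale $R$-algebra} is an \'etale algebra $C$ over $R[h]=R[h_1,\dots,h_n]$ with an $R$-algebra homomorphism $\sigma:C\to R$ killing the $h_i$. The map $\sigma$ lifts uniquely to an $R[h]$-algebra homomorphism $\tau:C\to R[[h]]$, which identifies $R[[h]]$ with the completion of $C$ along $\ker\sigma$. We say that $C$ \emph{converges at} $(s,r)$ if all the series $s(\tau f)$ converge on the open polydisc $\mathbf B(r)$ over $L$. It suffices to check this on generators of $C$. It holds for $r=\one$ if $s$ is integral.

A finite \'etale $C$-algebra $E$ \emph{splits at} $(s,r)$ if $C$ converges there and the pull-back of $E$ to $\mathbf B(r)$ is a trivial cover. Triviality means that each point above the origin lies on a section. In other words, for each $e:E\to L$ extending $s\sigma$, the pointed \'etale $L$-algebra $(E\otimes_RL,e)$ converges on $\mathbf B(r)$. So splitting is unaffected by enlarging $L$, and by the implicit function theorem it holds for small $r$. Convergence of $C$ is the case $E=C$.

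\begin{lem}\label{norm}
Let $R'$ be a finite locally free $R$-algebra and $b\in R'$. There are finitely many $b_i\in R$ such that, for every point $s$ of $R$, we have $|b(s')|\le1$ at all points $s'$ above $s$ if and only if $|b_i(s)|\le1$ for all $i$.
\end{lem}

\begin{proof}
We may assume that the rank is constant. The $b(s')$ are the roots at $s$ of the characteristic polynomial of $b$, and we take its coefficients.
\end{proof}

Let $\lambda=(\lambda_1,\dots,\lambda_n)$ be new variables. Base change along $h_i\mapsto\lambda_ih_i$ gives a pointed \'etale $R[\lambda]$-algebra $C^\lambda$ with a cover $E^\lambda$. For $\lambda\in(L^\times)^n$, the cover $E^\lambda$ splits at $((s,\lambda),\one)$ if and only if $E$ splits at $(s,|\lambda|)$. The next lemma therefore reduces our problems to the unit polydisc.

\begin{lem}\label{hom}
Let $b_i=\sum_\beta b_{i\beta}\lambda^\beta$ be finitely many elements of $R[\lambda]$, let $s:R\to L$ be a point, and let $\Omega$ be $(0,1]^n$ or $\RR_{>0}^n$. Suppose that for all $\lambda$ in extensions of $L$ with $|\lambda|\in\Omega$, the cover $E$ splits at $(s,|\lambda|)$ if and only if all $|b_i(s,\lambda)|\le1$. Then for $r\in\Omega$, it splits at $(s,r)$ if and only if $|b_{i\beta}(s)|\,r^\beta\le1$ for all $i$ and all $\beta\neq0$.
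\end{lem}

\begin{proof}
Take for $\lambda$ the Gauss point of polyradius $r$. Then $|b_i(s,\lambda)|=\max_\beta|b_{i\beta}(s)|r^\beta$. The conditions with $\beta=0$ hold automatically, since $E$ splits for small $r$.
\end{proof}

\subsection{\'Etale covers and tilting}

\begin{lem}\label{ext}
Let $A\supset\mathbb Q$ be a normal domain whose fraction field $K$ is algebraically closed. Let $C$ be a smooth $A$-algebra and $E$ a finite \'etale $C\otimes_AK$-algebra. Then the integral closure of $C$ in $E$ is finite \'etale over $C$.
\end{lem}

\begin{proof}
The local rings of $A$ are strictly henselian. In residue characteristic zero a smooth morphism is locally $1$-aspherical \cite[XV, Th\'eor\`eme 2.1]{SGA4}. So for every strict localisation $C^{sh}$ of $C$, all finite \'etale covers of $C^{sh}\otimes_AK$ are trivial. Thus $E$ is trivial \'etale locally on $\Spec C$. The lemma follows because $C$ is normal and integral closure commutes with \'etale base change.
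\end{proof}

Suppose now that $k$ has characteristic $0$ and residue characteristic $p$. Fix $\varpi\in k^\flat$ with $\varpi^\sharp=p$. Call a flat, $p$-adically complete $k^\circ$-algebra $T$ \emph{perfectoid} if Frobenius induces an isomorphism $T/p^{1/p}\to T/p$. Its tilt $T^\flat=\varprojlim_{x\mapsto x^p}T/p$ is perfect, $\varpi$-adically complete and without $\varpi$-torsion, and $T^\flat/\varpi=T/p$. We use two facts.
\begin{enumerate}
\item[(T1)] For $T$ perfectoid, the categories of finite \'etale algebras over $T[1/p]$ and over $T^\flat[1/\varpi]$ are equivalent, functorially in $T$ \cite[Theorems 5.2, 5.25 and 7.9]{Sch}.
\item[(T2)] Let $T$ be a flat algebra over $k^\circ$ or $k^{\flat\circ}$, henselian along a pseudo-uniformiser $\pi$, with completion $\widehat T$. Base change is an equivalence between finite \'etale algebras over $T[1/\pi]$ and over $\widehat T[1/\pi]$ \cite[Proposition 5.4.53]{GR}, \cite[Proposition 7.4]{Sch}.
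\end{enumerate}

\subsection{Model theory}\label{model}
We work in the theory ACVF, with value group $\Gamma$. By \cite[Theorem 11.1.1 and \S\S14.1--14.2]{HL}, given finitely many $k$-definable functions $V\to\Gamma_\infty$, there is a deformation retraction of $V^{\an}$ which preserves them. Its image $\Upsilon$ is homeomorphic to a finite simplicial complex, and is identified with a semilinear subset of a power of $\RR_\infty$ on which the given functions are semilinear. This is the meaning of ``semilinear'' and ``piecewise linear'' in Theorem \ref{A}(2).

The following lemma refines \cite[Lemma 4.5]{W}, which counts components.

\begin{lem}\label{comp}
Let $(Z_a)_{a\in T}$ be a $k$-definable family of subsets of a projective variety. There is a $k$-definable family of equivalence relations on the $Z_a$ such that, for every $L$ and $a\in T(L)$, there are finitely many classes, all defined over $L$, and their analytifications are the connected components of $Z_a^{\an}$.
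\end{lem}

\begin{proof}
By \cite[11.7.1]{HL}, the spaces $\widehat{Z_a}$ deformation retract, uniformly in $a$, onto sets definably homeomorphic to definable subsets $W_a$ of powers of $\Gamma_\infty$. This gives uniformly definable maps $Z_a\to W_a$. By cell decomposition, the definably connected components of $W_a$ are finite in number and uniformly definable. Declare two points of $Z_a$ equivalent if their images lie in the same component. Each class has an $L$-point, by model completeness.

By \cite[\S14.1]{HL} the retraction induces one of $Z_a^{\an}$ onto $W_a(\RR_\infty)$. So two $L$-points are equivalent if and only if they lie in the same component of $Z_a^{\an}$, and the number of components does not change when $L$ is enlarged. For an extension $L'/L$, the projection of analytic spaces is continuous and surjective, hence bijective on components. Since every point lifts to an $L'$-point for some $L'$, the lemma follows.
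\end{proof}

\section{An application of the Frobenius morphism}\label{frob}

Let $(F_i)$ be a finite family of $p$-linear endomorphisms of a vector space of dimension at most $d$ over an algebraically closed field of characteristic $p$. For a word $w=i_1\cdots i_l$ of length $|w|=l$, put $F_w=F_{i_1}\circ\dots\circ F_{i_l}$. A pair of words $(u,w)$ is \emph{short} if $|u|<d$ and $1\le|w|\le2^{d-1}d$.

\begin{lem}\label{words}
Suppose that $\bigcap_i\ker F_i=0$. For every $v\neq0$ there is a short pair $(u,w)$ such that $F_w^lF_uv\ne0$ for all $l$.
\end{lem}

\begin{proof}
The stable subspace generated by a set $Z$ is spanned by the $F_bZ$ with $|b|<d$, because the spans for bounded $|b|$ grow strictly until they are stable. Let $W$ be the stable subspace generated by $v$, and let $W_0\subset W$ be a minimal non-zero stable subspace.

Start with a letter $a$ such that $F_aW_0\neq0$. The subspace $F_aW_0$ generates $W_0$, so there is a word $b$ with $|b|<d$ and
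\[
0\neq F_{aba}W_0\subset F_aW_0 .
\]
If the inclusion is strict, replace $a$ by $aba$ and repeat. This happens at most $d-1$ times, and each time $|a|+d-1$ at most doubles. When equality holds, the word $w=ab$ has length at most $2^{d-1}d$, and $F_w$ maps $F_aW_0$ onto itself. The vectors of $W$ killed by a power of $F_w$ therefore form a proper subspace. It cannot contain all the $F_uv$ with $|u|<d$.
\end{proof}

Now let the space be $L^d$. Rescale the maximum norm so that $|F_iv|\le|v|^p$ for all $i$ and $v$. The ultrametric seminorms $\max_{|w|=l}|F_wv|^{1/p^l}$ then decrease with $l$. Their limit $\|v\|$ does not depend on the rescaling, and it satisfies
\begin{equation}\label{extremal}
\|v\|\le|v|,\qquad \|v\|^p=\max_i\|F_iv\|.
\end{equation}
For a non-empty word $w$ put $q=p^{|w|}$, and let $\Lambda_w$ be the set of linear forms $\ell$ with $\ell(F_wv)=\ell(v)^q$ for all $v$. Write $F_wv=M_wv^{(q)}$, where $v^{(q)}$ denotes the entrywise $q$-th power. Then $\Lambda_w$ is the finite set of row vectors satisfying
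\begin{equation}\label{lang}
\ell^{(q)}=\ell M_w .
\end{equation}

\begin{prop}\label{BW}
For every $v\in L^d$,
\[
\|v\|=\max_{(u,w)\text{ short}}\ \max_{\ell\in\Lambda_w}|\ell(F_uv)|^{1/p^{|u|}}.
\]
\end{prop}

\begin{proof}
For $\ell\in\Lambda_w$ we have $|\ell(F_uv)|=|\ell(F_w^lF_uv)|^{1/q^l}$. Letting $l\to\infty$ gives $|\ell(F_uv)|\le\|v\|^{p^{|u|}}$.

For the converse we may assume $\|v\|\neq0$. After enlarging $L$ and scaling $v$, we may assume $\|v\|=1$. The quotient $\{\|\cdot\|\le1\}/\{\|\cdot\|<1\}$ is a vector space over the residue field. Its dimension is at most $d$, since lifts of independent vectors are independent. By \eqref{extremal}, the $F_i$ act on it with zero common kernel. Lemma \ref{words} gives a short pair with $\|F_w^lF_uv\|=1$, and hence $|F_w^lF_uv|\ge1$, for all $l$.

As $L$ is algebraically closed, $L^d$ is the direct sum of a subspace on which $F_w$ is nilpotent and a subspace with a basis $(e_j)$ of vectors fixed by $F_w$. The corresponding coordinate forms $\ell_j$ belong to $\Lambda_w$. For large $l$ we have $F_w^lF_uv=\sum_j\ell_j(F_uv)^{q^l}e_j$. This does not tend to zero, so $|\ell_j(F_uv)|\geq 1$ for some $j$.
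\end{proof}

\begin{prop}\label{charp}
Let $R$ be an $\mathbb F_p$-algebra, $C$ a pointed \'etale $R$-algebra and $E$ a finite \'etale $C$-algebra. There are finitely many $b_i\in R$ such that, for every point $s$ of $R$, the cover $E$ splits at $(s,\one)$ if and only if all $|b_i(s)|\le1$.
\end{prop}

\begin{proof}
We first treat $E=C$. Let $y=(y_j)$ be a finite set of generators of $C$ over $R[h]$. The relative Frobenius of an \'etale algebra is an isomorphism, so the $y_j^p$ are also generators. Choose $\nu\ge1$ such that each monomial in $y$ with all exponents less than $p$ is a polynomial of degree at most $\nu$ in the $y_j^p$. Let $f$ be the column of all monomials in $y$ of degree at most $2\nu$. Each of these is the $p$-th power of a monomial of degree at most $\nu$, times a monomial with exponents less than $p$. Hence
\[
f=G(h)f^{(p)}
\]
for a matrix $G=\sum G_mh^m$ over $R[h]$. Let $e$ bound its degree in each variable.

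Write $\tau f=\sum c_mh^m$, and put $c_m=0$ and $G_m=0$ for $m\in\mathbb Z^n\smallsetminus\NN^n$. For $i\in\{0,\dots,p-1\}^n$ and $\epsilon\in\{0,\dots,e\}^n$, comparing coefficients gives
\[
c_{pm+i-\epsilon}=\sum_{\eta\in\mathbb Z^n}G_{p\eta+i-\epsilon}\,c_{m-\eta}^{(p)}.
\]
A non-zero term has $-p<p\eta_j\le2e$ for all $j$, so $\eta\in\{0,\dots,e\}^n$. Therefore the vectors $v_m=(c_{m-\epsilon})_\epsilon\in R^d$ satisfy $v_{pm+i}=F_iv_m$, for $p$-linear operators $F_i$ on $R^d$ which do not depend on $m$.

Fix a point $s$ and evaluate these data at $s$. The words of length $l$ send $v_0$ to the vectors $v_m$ with $m\in[0,p^l)^n$. Such an $m$ has $|m|\le np^l$, and if $m\neq0$ and $l$ is least possible then $p^l\le p|m|$. It follows that $\|v_0\|\le1$ if and only if $\limsup_m|c_m(s)|^{1/|m|}\le1$, that is, if and only if $C$ converges at $(s,\one)$.

By Proposition \ref{BW}, this holds if and only if $|\ell(F_uv_0)|\le1$ for the finitely many short pairs and all $\ell\in\Lambda_w$. The equations \eqref{lang} define a free $R$-algebra of rank $q^d$, whose points above $s$ form $\Lambda_w$, and $\ell(F_uv_0)$ is an element of it. Lemma \ref{norm} provides the $b_i$.

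For general $E$, put $R'=E\otimes_{C,\sigma}R$, a finite \'etale $R$-algebra. Then $E\otimes_RR'$ is a pointed \'etale $R'$-algebra. The cover $E$ splits at $(s,\one)$ if and only if $C$ converges there and $E\otimes_RR'$ converges at $(s',\one)$ for every $s'$ above $s$. We conclude by the first case and Lemma \ref{norm}.
\end{proof}

Proposition \ref{charp} for $C^\lambda$, together with Lemma \ref{hom}, proves the first assertion of Theorem \ref{C}.

\section{The theorem for families of polydiscs}\label{fam}

We first treat, in mixed characteristic, families of polydiscs which do not meet the branch locus. The cover may degenerate along a divisor of the base.

\begin{prop}\label{mixed}
Let $k$ have characteristic $0$ and residue characteristic $p$. Let $A\supset k^\circ$ be a normal domain, $C$ a pointed \'etale $A$-algebra, $\delta\in A$ non-zero, and $E$ a finite \'etale $C_k[1/\delta]$-algebra. There are finitely many $b_i\in A_k$ such that, for every integral point $s$ of $A$ with $\delta(s)\ne0$, the cover $E$ splits at $(s,\one)$ if and only if all $|b_i(s)|\le1$.
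\end{prop}

\begin{proof}
We may assume that $p$ is not a unit of $A$, since otherwise there are no integral points.

\emph{Step 1: removing $\delta$.} Let $\bar A$ be the integral closure of $A$ in an algebraic closure $K$ of its fraction field, and put $\bar C=C\otimes_A\bar A$. By Lemma \ref{ext} over $\bar A_k$, the integral closure $\bar E$ of $\bar C_k$ in $E\otimes_AK$ is finite \'etale over $\bar C_k$. By normality, $\bar E[1/\delta]=E\otimes_A\bar A$.

\emph{Step 2: tilting.} The ring $\bar A$ is normal and its elements have $p$-th roots. So its $p$-adic completion $\widehat A$ is perfectoid; let $A^\flat$ be the tilt. Let $T$ be the $p$-adic completion of $\bar C\otimes_{\bar A[h]}\bar A[h^{1/p^\infty}]$. It is perfectoid because $T/p$ is \'etale over $(\bar A/p)[h^{1/p^\infty}]$. Put $z_i=(h_i,h_i^{1/p},\dots)\in T^\flat$.

\'Etale algebras lift along surjections of rings \cite[Tag 04D1]{Stacks}. So there is an \'etale $A^\flat[z]$-algebra $C^\flat$ with $C^\flat/\varpi=\bar C/p$, where $z$ reduces to $h$. The map $C^\flat\to T/p$ lifts uniquely to an $A^\flat[z]$-algebra map $C^\flat\to T^\flat$. Reducing modulo $\varpi$ shows that $T^\flat$ is the $\varpi$-adic completion of the perfection of $C^\flat$.

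By (T1), the pull-back of $\bar E$ to $T[1/p]$ tilts to a finite \'etale $T^\flat[1/\varpi]$-algebra. By (T2), this algebra comes from the henselisation along $\varpi$ of the perfection of $C^\flat$, with $\varpi$ inverted. Henselisation is a filtered colimit of \'etale algebras, and perfection does not change the \'etale site. Hence, after replacing $C^\flat$ by an \'etale $C^\flat$-algebra with the same reduction modulo $\varpi$, the tilt is the pull-back of a finite \'etale $C^\flat[1/\varpi]$-algebra $E^\flat$. Finally, $\sigma$ modulo $p$ lifts uniquely to a map $C^\flat\to A^\flat$ killing $z$. This makes $C^\flat$ a pointed \'etale $A^\flat$-algebra.

\emph{Step 3: comparison.} An integral point $s:\bar A\to L^\circ$ extends to $\widehat A$ and tilts to $s^\flat:A^\flat\to L^{\flat\circ}$. We claim that $\bar E$ splits at $(s,\one)$ if and only if $E^\flat$ splits at $(s^\flat,\one)$.

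Fix $\mu\in L^\flat$ with $0<|\mu|<1$. Substituting $h=\mu^\sharp y$ and $z=\mu y$ in the Taylor expansions gives maps
\[
\beta:\bar C\to L^\circ\langle y\rangle,\qquad \beta':C^\flat\to L^{\flat\circ}\langle y\rangle .
\]
These closed polydiscs exhaust the open ones. So it suffices to show, for each $\mu$, that the pull-back of $\bar E$ along $\beta$ is trivial if and only if that of $E^\flat$ along $\beta'$ is.

Let $Q=L^\circ\langle y^{1/p^\infty}\rangle$, so that $Q^\flat=L^{\flat\circ}\langle y^{1/p^\infty}\rangle$. Extend $\beta$ to $T\to Q$ by $h_i^{1/p^l}\mapsto(\mu^{1/p^l})^\sharp y_i^{1/p^l}$. Tilting and restricting gives a map $C^\flat\to Q^\flat$. It agrees with $\beta'$ on $A^\flat[z]$. The two maps also agree at the origin of the special fibre, where both are induced by $s\sigma$. Since $C^\flat$ is \'etale over $A^\flat[z]$ and $Q^\flat$ is a domain, they are equal. By (T1), $\bar E$ is therefore trivial over $Q[1/p]$ if and only if $E^\flat$ is trivial over $Q^\flat[1/\varpi]$.

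It remains to see that a finite \'etale cover of $L\langle y\rangle$ is trivial if it becomes so over $Q[1/p]$, and likewise over $L^\flat$. By (T2), it becomes trivial over some $L\langle y^{1/p^l}\rangle$. This extension is finite and flat, and has a single point over the origin. Each component of the pull-back of a connected cover surjects onto that cover, and a point of the cover over the origin has only one preimage. So connected covers stay connected, and the cover was already trivial. The same argument applies over $L^\flat$, which proves the claim.

\emph{Step 4: descent.} Proposition \ref{charp} for $E^\flat$ gives finitely many elements $b\in A^\flat[1/\varpi]$. We have $|b(s^\flat)|=|b^\sharp(s)|$. The condition $|b^\sharp(s)|\le1$ is unchanged if $b^\sharp\in\widehat A[1/p]$ is modified by an element of $\widehat A$. So there are finitely many $c_j\in\bar A_k$ such that $\bar E$ splits at $(s,\one)$ if and only if all $|c_j(s)|\le1$.

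As $A_k$ is normal, the minimal polynomial $P_j$ of $c_j$ has coefficients in $A_k$, and $A_k[c_j]=A_k[\xi]/(P_j(\xi))$. Let $s$ be an integral point of $A$ with $\delta(s)\ne0$. It extends to $\bar A$, all its extensions are integral, and the values of $c_j$ at these extensions are exactly the roots of $P_j$ at $s$. The splitting of $E$ at $s$ is equivalent to that of $\bar E$ at any one extension. Hence we can take for the $b_i$ the coefficients of the $P_j$.
\end{proof}

We now allow the polydiscs to meet the branch locus, and $k$ to have any characteristic.

\begin{thm}\label{family}
Let $A\supset k^\circ$ be a domain with $A_k$ normal, and let $(C,\sigma)$ be a pointed \'etale $A$-algebra. Let $\Delta\in C$ with $\delta=\sigma(\Delta)\neq0$, and let $E$ be a finite \'etale $C_k[1/\Delta]$-algebra. There are finitely many $a_j\in A_k[1/\delta]$ and non-zero $\alpha_j\in\NN^n$ such that, for every integral point $s$ of $A$ with $\delta(s)\neq0$ and every $r\in(0,1]^n$,
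\[
E\text{ splits at }(s,r)\iff |a_j(s)|\,r^{\alpha_j}\le1\text{ for all }j.
\]
\end{thm}

\begin{proof}
Put $R=A_k[1/\delta]$, so that $C_k[1/\Delta]$ is a pointed \'etale $R$-algebra. By Lemma \ref{hom} it suffices to express splitting at $(s,|\lambda|)$, for $|\lambda|\in(0,1]^n$, by finitely many conditions $|b(s,\lambda)|\le1$ with $b\in R[\lambda]$. If $k$ has characteristic $p$, this is Proposition \ref{charp} for $E^\lambda$. Assume from now on that $k$ has characteristic $0$.

Write $\tau\Delta=\sum\Delta_\alpha h^\alpha$, so $\Delta_0=\delta$. The triple $(C,\sigma,\Delta)$ comes from a pointed \'etale algebra $C_0$ over a finitely generated subring $A_0\subset A$. The ideal $J\subset A_0[\lambda]$ generated by all the $\Delta_\alpha\lambda^\alpha$ is generated by finitely many of them. Now $C_k[1/\Delta]$ converges at $(s,|\lambda|)$ if and only if $s(\tau\Delta)$ has no zero on $\mathbf B(|\lambda|)$, that is, if and only if
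\begin{equation}\label{nozero}
|(\Delta_\alpha\lambda^\alpha/\delta)(s,\lambda)|\le1\quad\text{for all }\alpha .
\end{equation}
As $(s,\lambda)$ is integral on $A_0[\lambda]$, finitely many of these conditions imply the others. It remains to describe splitting at the points satisfying \eqref{nozero}.

Let $A_1=A_0[\lambda][J/\delta]$, a noetherian subring of $R[\lambda]$. Put $C_1=C_0^\lambda\otimes_{A_0[\lambda]}A_1$, and let $\mathfrak a$ be the kernel of $\sigma:C_1\to A_1$. All Taylor coefficients of $\Delta\in C_1$ are divisible by $\delta$, so $\Delta\in\delta C_1+\mathfrak a^m$ for every $m$. Krull's intersection theorem gives $u\in1+\mathfrak a$ and $u'\in C_1$ with $u\Delta=\delta u'$. Applying $\sigma$ shows that $\sigma(u')=1$. Thus $C_1[1/uu']$ is a pointed \'etale $A_1$-algebra in which $\Delta$ is $\delta$ times a unit.

Let $A'$ be the integral closure of $A[\lambda][J/\delta]$ in $R[\lambda]$. It is a normal domain, because $R[\lambda]$ is one. Put $C'=C_1[1/uu']\otimes_{A_1}A'$. Then $E^\lambda$ induces a finite \'etale $C'_k[1/\delta]$-algebra $E'$. A pair $s'=(s,\lambda)$ satisfying \eqref{nozero} is an integral point of $A'$, and $E$ splits at $(s,|\lambda|)$ if and only if $E'$ splits at $(s',\one)$.

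If the residue characteristic is $p$, Proposition \ref{mixed} supplies the remaining conditions, with $b_i\in A'_k\subset R[\lambda]$.

If it is $0$, no further condition is needed. Indeed, by Lemma \ref{ext} over $L^\circ$, the fibre of $E'$ at $s'$ extends to a finite \'etale algebra over $C'\otimes_{A'}L^\circ$. Each $L$-point above $\sigma$ is then an $L^\circ$-point, and makes this algebra a pointed \'etale $L^\circ$-algebra. Its Taylor series lie in $L^\circ[[h]]$ and so converge on $\mathbf B(\one)$.
\end{proof}

\section{Proofs of the main theorems}\label{main}

\subsection{Proof of Theorem \ref{B}}\label{proofB}
Let $V''$ be the normalisation of $V$ in the separable closure of $k(V)$ in $k(V')$. The morphism $V'\to V''$ is finite, surjective and radicial, so it is a homeomorphism on analytifications over every $L$. We may therefore assume that $\phi$ is generically \'etale, of degree $d$ say. As $V$ is normal, $\phi$ is \'etale over a point if and only if that point has $d$ geometric preimages \cite[18.10.16]{EGA}. By purity of the branch locus, $D$ is a divisor, possibly empty.

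The ideal of the closure of $D$ in $\mathcal V$ is finitely presented and flat over $k^\circ$. Since $\mathcal V$ is smooth, it is a perfect complex, and its determinant is a line bundle on $\mathcal V$ extending $\mathcal O(-D)$. Trivialising this line bundle locally shows that smooth charts cover $\mathcal V$.

Let $\mathcal X=\Spec A$ be a smooth chart, with $\Delta$ scaled to lie in $A$. The polydisc $B(x,r)$ is connected and has $L$-points outside $D$. So if $\phi$ splits over it, there are $d$ sheets. Then every $L$-point of the polydisc has $d$ preimages, the polydisc misses $D$, and each sheet is finite \'etale of degree one over it. Thus $\phi$ splits over $B(x,r)$ if and only if $B(x,r)$ misses $D$ and the induced \'etale cover is trivial. In particular $\Sigma(x)$ is empty for $x\in D^{\an}$.

Let $C=A\otimes_{k^\circ[t]}A[h]$, where $k^\circ[t]\to A[h]$ sends $t$ to $t+h$. Multiplication, together with $h\mapsto0$, makes $C$ a pointed \'etale $A$-algebra. At the integral point $x_L$, the Taylor expansion of the first factor gives the isomorphism $\mathbf B(r)\to B(x,r)$ inverse to $t-t(x_L)$. Let $E$ be the pull-back of $\phi$, through the first factor, to $C_k[1/(\Delta\otimes1)]$. By the previous paragraph, for $x\notin D^{\an}$ we have $r\in\Sigma(x)$ if and only if $E$ splits at $(x_L,r)$. Theorem \ref{family} completes the proof. \qed

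\subsection{Proof of Theorem \ref{A}, parts (1) and (2)}
Fix a standard chart. Apply Lemma \ref{comp} to the families of definable sets underlying $B(x,r)$ and $\phi^{-1}B(x,r)$. Let $\theta(x,r)$ be the formula saying that $\phi$ maps each class of the second set bijectively onto a class of the first.

Let $r\in|L^\times|^N$. If $\phi$ splits over $B(x,r)$ then $\theta(x_L,r)$ holds, since the preimages of $L$-points are $L$-points. Conversely, if $\theta(x_L,r)$ holds, then it holds over every extension $L'$. Any Berkovich point is represented by an $L'$-point for some $L'$, and two points with the same image are represented by $L'$-points with the same image. So each component maps bijectively onto a component. This bijection is a homeomorphism because $\phi_L^{\an}$ is closed.

Our spaces are locally connected, so splitting passes to open subsets and to increasing unions of open sets. Hence $\Sigma(x)$ is closed in $(0,1]^N$, and $r\in\Sigma(x)$ if and only if $\theta(x_L,r')$ holds for all $r'<r$ in $|L^\times|^N$. Since $|L^\times|$ is dense, $\Sigma(x)$ does not change when $L$ is enlarged. Taking $|L^\times|=\RR_{>0}$ gives $\Sigma(x)=\{r:\theta(x_L,r)\}$.

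By quantifier elimination, $\theta$ is a Boolean combination of inequalities $|f(x)|r^\alpha\le|f'(x)|r^\beta$, with $f,f'$ in a finite set of polynomials over $k$. So $\Sigma(x)$ depends only on finitely many numbers $|f(x)|$, and does so semilinearly in logarithmic coordinates. Choose $\psi$ as in Section \ref{model}, preserving each chart and, on each chart, these functions. This proves (1) and the first assertion of (2). The rest of (2) follows, because a continuous piecewise linear function which is bounded above on a non-empty closed semilinear set attains its maximum. \qed

\subsection{Proof of Theorem \ref{A}, part (3)}
Put $X'=\phi^{-1}(X)$, a strictly affinoid space, and write $t$ also for $t\circ\phi$. Let $r\in(0,1]^N\cap|k^\times|^N$. Let $U_r\subset X'\times X'$ be the set of points represented by pairs of $L$-points $(z,z')$ which lie in the same component of $\{|t-t(z)|<r\}\subset X'_L$. Define $K_r$ in the same way with $\{|t-t(z)|\le r\}$. Then $U_r\subset K_r\subset U_{r'}$ for $r<r'$.

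\begin{lem}\label{UK}
The set $U_r$ is open in $X'\times X'$, and $K_r$ is compact.
\end{lem}

\begin{proof}
Let $S=\{|t(z)-t(z')|\le r\}\subset X'\times X'$. Let $Y\subset S\times X'$ be the affinoid domain of triples $(z,z',w)$ with $|t(w)-t(z)|\le r$. The map $Y\to S$ is flat, with geometrically reduced equidimensional fibres, and it has the two sections $z$ and $z'$.

We apply flattening \cite{BL} and the reduced fibre theorem \cite[Theorem 2.1]{BLR}. They give a quasi-compact admissible formal scheme $\mathfrak S$, whose generic fibre $S'$ surjects onto $S$, and a model of $Y\times_SS'$ which is affine and flat over $\mathfrak S$ with geometrically reduced fibres. After an admissible blow-up of $\mathfrak S$, both sections extend to this model.

At an $L$-point of $S'$, the special fibre of the model is the canonical reduction of the fibre of $Y$. The set $\{|t-t(z)|<r\}$ is a finite union of residue classes, and these are open and connected \cite{Bos}. So $(z,z')\in U_r$ if and only if the two sections have the same reduction. This is a closed condition on the special fibre of $\mathfrak S$. Likewise, $(z,z')\in K_r$ if and only if the two reductions lie in the same connected component of the fibre. This is an open condition by \cite[15.6.5]{EGA}.

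The preimage of an open set under reduction is compact. Hence $S\smallsetminus U_r$ and $K_r$ are compact. Finally $U_r$ lies in the open subset $\{|t(z)-t(z')|<r\}$ of $X'\times X'$, which is contained in $S$. So $U_r$ is open.
\end{proof}

Let $N_r=\{x\in X:r\notin\Sigma(x)\}$. Under the hypotheses of (3), the map $\phi_L^{\an}$ is open \cite[Lemma 3.2.4]{Ber} as well as closed. So each component of $\phi^{-1}B(x,r)$ surjects onto a component of $B(x,r)$, and splitting can fail only through a failure of injectivity. Let $W$ be the complement of the diagonal in $V'\times_VV'$. Then $x\in N_r$ if and only if, over some $L$, there is $(z,z')\in W(L)$ with
\begin{equation}\label{witness}
|t(z)-t(x_L)|<r\quad\text{and}\quad(z,z')\in U_r .
\end{equation}
These conditions are open, so we may replace $W$ by its Zariski closure $\overline W$. The projection $X\times\overline W{}^{\an}\to X$ is flat and without boundary, hence open \cite[Theorem 9.2.3]{Duc}. Therefore $N_r$ is open. Replacing $<$ by $\le$ and $U_r$ by $K_r$ in \eqref{witness} defines a compact set. Its projection contains $N_r$ and is contained in $N_{r'}$ whenever $r<r'\le\one$. Therefore $\overline{N_r}\subset N_{r'}$.

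Suppose $M_g(x)>c\geq0$. Choose $r'\in\Sigma(x)$ and $r<r'$ in $|k^\times|^N$ with $g(r)>c$. Then $M_g>c$ on the neighbourhood $X\smallsetminus\overline{N_r}$ of $x$.

Suppose $M_g(x)<c$. By the hypothesis on $g$, the set $\{g\ge c\}$ is compact. So it is covered by finitely many sets $\{r:r>r^{(i)}\}$ with $r^{(i)}\in|k^\times|^N$ and $g(r^{(i)})>M_g(x)$. Then $M_g\le c$ on the neighbourhood $\bigcap_iN_{r^{(i)}}$ of $x$. Hence $M_g$ is continuous. \qed

\section{The necessity of the hypotheses}\label{limits}

\begin{es}[Bad reduction]
Suppose the residue characteristic is not $2$, and let $0<|\pi|<1$. Let $V\subset\PP^2$ be the smooth conic $t_1t_2=\pi$, and let $\phi$ be the double cover $w^2=t_1$. The chart $X$ is an annulus which misses the branch locus. For equal radii $r\le\max(|x_1|,|x_2|)$, the set $B(x,r)$ is a disc on which $t_1$ has a square root. For larger $r$ it is the annulus $|\pi|/r<|t_1|<r$, on which $t_1$ has none. So $\rho=\max(|t_1|,|t_2|)$. Along the skeleton of $X$, the function $-\log\rho$ is not convex in $\log|t_1|$, whereas $\log|a|$ is convex for every regular function $a$. No formula as in Theorem \ref{B} exists.
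\end{es}

\begin{es}[Non-normal source]
The normal cover $w^2-w=t_1$ of $\PP^2$ splits over the open unit polydisc around the origin. Let $V'$ be obtained by identifying its two points above the origin. For $0<|x_1|,|x_2|<1$, the morphism $V'\to\PP^2$ splits over $B(x,r)$ if and only if this polydisc misses the origin. So $\Sigma(x)=\{r_1\le|x_1|\}\cup\{r_2\le|x_2|\}$, which is not logarithmically convex.
\end{es}

We end by showing that in characteristic zero one has to consider all the sheets together.

\begin{proof}[Proof of the second assertion of Theorem \ref{C}]
Let $H$ be a smooth projective complex curve of genus at least $2$. Since $H^1(H,\omega_H)\neq0$, there is a non-trivial torsor $P^\circ\to H$ under $\omega_H$. Complete it to a ruled surface $P=P^\circ\cup Z$. The section at infinity $Z$ has conormal bundle $\mathcal I/\mathcal I^2=\omega_H$, so $Z^2<0$. By \cite[Corollary 6.12]{Art}, $Z$ can be contracted to a point of a normal separated algebraic space $\bar P$. Choose a connected affine \'etale neighbourhood $T\to\bar P$ in which this point has a single preimage, and put $P'=P\times_{\bar P}T$. Then $P'$ is a smooth irreducible surface. The map $P'\to P$ is affine and \'etale, and is an isomorphism over $Z$. The map $P'\to T$ contracts only $Z$.

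Over an affine open $H_0\subset H$, write $P^\circ$ as $H_0\times\mathbb A^1$ with coordinate $t$, and let $\Spec R$ be its preimage in $P'$. Put $C=R\otimes_{\mathcal O(H_0)}R$ and $h=1\otimes t-t\otimes1$. With multiplication as $\sigma$, this is a pointed \'etale algebra over the first factor $R$. Let $\rho(s)$ be the supremum of the $r$ such that $C$ converges at $(s,r)$. Suppose, for a contradiction, that
\[
\rho(s)^{-1}=\max_j|a_j(s)|^{1/m_j}
\]
at all points $s$, for finitely many $a_j\in R$ and $m_j\ge1$.

Cover $H$ by open sets $H_i$, $i\geq1$, over which the torsor has a section and $\omega_H$ has a generator. These give fibre coordinates $t_i$ with $t=f_it_i+g_i$, where $f_i,g_i\in\mathbb C(H)$. Let $s$ be a point given by a real valuation of $\mathbb C(P')$ which is trivial on $\mathbb C$ and centred at a closed point of $Z$ above $H_i$. Thus $|t_i(s)|>1$. We claim that
\[
\rho(s)=|(t-g_i)(s)|.
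\]
The fibre of $P$ through $s$ is $\PP^1_L$, with coordinate $t_i$. Since $P'\to P$ is \'etale, the residue disc $\{|t_i|>1\}$ around $\infty$ lifts to $P'$ through $s$. It contains the disc $|t_i-t_i(s)|<|t_i(s)|$, which gives the inequality $\ge$. If this inequality were strict, some disc $\{|t_i|<c\}$ with $c>|t_i(s)|$ would also lift through $s$. The two lifts would agree on the connected annulus $1<|t_i|<c$, and would glue to a lift of $\PP^1_L$. That lift would be contracted in the affine scheme $T$, which is impossible. This proves the claim.

Consequently $\max_j|(a_j(t-g_i)^{m_j})(s)|=1$ for all such $s$. A normal noetherian local domain is the intersection of the discrete valuation rings dominating it. So every $a_j(t-g_i)^{m_j}$ is regular along the part of $Z$ above $H_i$, and for some $i$ and $j$ it does not vanish identically there. Fix this $j$, and put $m=m_j$ and $u_i=a_j(t-g_i)^m$ for every $i$. Above $H_i\cap H_l$ we have
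\[
\frac{u_i}{u_l}=\Bigl(1+\frac{c_{il}}{t_l}\Bigr)^m,\qquad c_{il}=\frac{g_l-g_i}{f_l}\in\mathcal O(H_i\cap H_l).
\]
The function $c_{il}$ is the difference of the two chosen sections, expressed in the generator over $H_l$. So the $c_{il}/t_l$ modulo $\mathcal I^2$ form a cocycle which represents the torsor in $H^1(Z,\mathcal I/\mathcal I^2)=H^1(H,\omega_H)$. The restrictions $u_i|_Z$ glue to a non-zero constant, which we may take to be $1$. Then
\[
(u_i-1)-(u_l-1)\equiv m\,c_{il}/t_l \pmod{\mathcal I^2}.
\]
So $m$ kills the class of the torsor. In characteristic zero this is a contradiction.
\end{proof}

\end{document}
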